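\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Global Connections in Filippov Systems via First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrade, Gomide, and Novaes reduced the crossing dynamics near a polycycle of a planar Filippov system to a system of equations, and obtained the bifurcation diagrams of two polycycles of codimension two. We give short proofs of their three main theorems. The transition map at a tangency is the restriction of a first integral to the switching curve, so its normal form is a Taylor expansion. Sliding replaces this map by its running minimum, and the full return map is a contraction. Both diagrams are then read from the position of one fixed point.
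\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A closed trajectory of a Filippov system \cite{F} can bifurcate without meeting an equilibrium. It is enough that it pass through a point where one of the vector fields is tangent to the switching curve. The simplest case, the critical crossing cycle through a fold, was studied by Kuznetsov et al.\ \cite{KRG}, Guardia et al.\ \cite{GTS}, and Freire et al.\ \cite{FPT}. Novaes et al.\ \cite{NTZ} unfolded a connection to a two-fold singularity.

In \cite{AGN}, Andrade, Gomide, and Novaes treated polycycles through tangencies of any finite multiplicity. They attached a \emph{crossing system} to each of them, and found the bifurcation diagrams for one regular-cusp and for two regular-folds. Their proofs use an induction on derivatives in straightened coordinates, versal unfoldings, and a separate implicit-function argument for each bifurcation curve. The two-fold diagram also appears in Wu et al.\ \cite{WHW}, and symmetric analogues are given by Chen et al.\ \cite{CLL}.

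Here we prove the three main theorems of \cite{AGN} from two facts. First, the mean value theorem, applied to a local first integral, gives the order of the transition map, its domain, and the mirror maps. Second, the level of that first integral along a trajectory which may slide is a running extremum of the transition map. Crossing cycles, polycycles, and sliding cycles are thus fixed points of one contraction. No result of \cite{AGN} is used.

The closest earlier argument is that of Santana \cite{S}. Following Dumortier et al.\ \cite{DRR}, he obtains uniqueness and hyperbolicity of the bifurcating limit cycle from the smallness of the derivative of the return map. He takes the normal form from \cite{AGN} and does not include sliding in that map. We use the same smallness. Describing a tangency by projecting the switching curve along orbits is classical (see Teixeira \cite{T}). The running extremum is Skorokhod's reflection formula \cite{Sk}, and vertical shears were used to unfold tangencies by Fang and Chen \cite{FC}.

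\subsection{Filippov systems}

Let $M\subset\R^2$ be open and let $h:M\to\R$ be a $C^\infty$ function with $0$ as a regular value. Put $\s=h^{-1}(0)$. We write $\Omega^r$ for the space of pairs $Z=(X,Y)$ of $C^r$ vector fields, with the $C^r$ topology on a compact neighborhood of the polycycle under study. The field $X$ governs $h>0$ and $Y$ governs $h<0$.

A \textbf{trajectory} is an absolutely continuous curve whose velocity is, almost everywhere, $X$ on $h>0$, $Y$ on $h<0$, and a convex combination of $X$ and $Y$ on $\s$. Trajectories exist through every point and continue until they leave any compact set \cite[\S7]{F}. A trajectory is \textbf{non-sliding} if it consists of finitely many arcs of $X$ in $h\ge0$ and of $Y$ in $h\le0$.

A point of $\s$ is a \textbf{crossing point} if $Xh\cdot Yh>0$ and a \textbf{sliding point} if $Xh\cdot Yh<0$. It is a \textbf{tangential singularity} if $Xh\cdot Yh=0$ and neither field vanishes there. The \textbf{multiplicity} of the contact of $X$ at $p\in\s$ is the least $n\geq1$ with $X^nh(p)\ne0$. An even contact is \textbf{visible} if the tangent orbit lies on the side governed by its field, and \textbf{invisible} otherwise. If one field has multiplicity $1$ and the other has multiplicity $2$ or $3$, then $p$ is a \textbf{regular-fold} or a \textbf{regular-cusp}, respectively.

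We assume that $r$ exceeds all the multiplicities involved, and we use the standard fact that the flow is $C^r$ jointly in time, initial point, and vector field. The case $r=\infty$ follows, since our perturbations are made with $C^\infty$ diffeomorphisms.

\subsection{Polycycles of Filippov systems}

A \textbf{regular orbit} is a trajectory that meets $\s$ only at crossing points. A \textbf{crossing cycle} is a closed regular orbit that meets $\s$. A \textbf{sliding cycle} is a closed trajectory containing a segment of $\s$.

\begin{definition}\label{poly}
A \textbf{$\s$-polycycle} of $Z_0=(X_0,Y_0)$ is a simple closed non-sliding trajectory $\Gamma_0$ made of vertices $p_1,\dots,p_k$ and edges $L_1,\dots,L_k$ such that:
\begin{enumerate}
\item each $p_i$ is a tangential singularity at which both fields have finite multiplicity;
\item $L_i$ is a regular orbit from $p_i$ to $p_{i+1}$, with indices modulo $k$;
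\item a non-constant first return map is defined on at least one side of $\Gamma_0$.
\end{enumerate}
The fields followed by $L_{i-1}$ and $L_i$ near $p_i$ are the \textbf{incoming} and \textbf{outgoing} fields at $p_i$.
\end{definition}

Condition (1) is the setting in which the crossing system is constructed in \cite[Section 2.3]{AGN}. Let $\Omega_{RC}$ be the class of systems with a $\s$-polycycle whose only vertex is a regular-cusp. Let $\Omega_{DRF}$ be the class of systems with a $\s$-polycycle whose only vertices are two regular-folds and which has the following property.
\begin{itemize}
\item[\textbf{(P)}] Each edge is tangent to $\s$ at its initial vertex and transversal to $\s$ at its final vertex.
\end{itemize}

\subsection{Main results}

The first result concerns an arbitrary $\s$-polycycle.

\begin{mtheorem}\label{A}
Let $\Gamma_0$ be a $\s$-polycycle of $Z_0$. There are a neighborhood $\V$ of $Z_0$ and an annulus $\A$ around $\Gamma_0$ such that, for each $Z\in\V$, the crossing system \eqref{cross} is defined and detects every closed non-sliding trajectory homotopic to $\Gamma_0$ in $\A$. Its equations and domains are built from the transition maps at the vertices, whose normal forms are determined by the types of contact, as in Theorems \ref{T1} and \ref{T2}.
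\end{mtheorem}

The other two results give bifurcation diagrams. As in \cite{AGN}, this means a description of the closed trajectories and connections near $\Gamma_0$ for all systems near $Z_0$.

\begin{mtheorem}\label{B}
For $Z_0\in\Omega_{RC}$, there is a map $(\beta,\lambda_1)$ from a neighborhood of $Z_0$ onto a neighborhood of $0\in\R^2$, vanishing at $Z_0$, in which the bifurcation diagram is that of Theorem \ref{T3}.
\end{mtheorem}

\begin{mtheorem}\label{C}
For $Z_0\in\Omega_{DRF}$, there is a map $(\beta_1,\beta_2)$ from a neighborhood of $Z_0$ onto a neighborhood of $0\in\R^2$, vanishing at $Z_0$, in which the bifurcation diagram is that of Theorem \ref{T4}.
\end{mtheorem}

The proof gives somewhat more. Under (P), for any number of vertices and any multiplicities, exactly one closed trajectory bifurcates, and it attracts a full neighborhood of $\Gamma_0$ (Proposition \ref{main}).

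\subsection{Structure of the paper}

Section \ref{S2} expresses the crossing system through first integrals. Section \ref{S3} characterizes the transition maps and proves Theorem \ref{A}. Section \ref{S4} computes the return map with sliding and proves Theorems \ref{B} and \ref{C}.

\section{Method of First Integrals}\label{S2}

\subsection{Transition Maps}

At a vertex $p$, take smooth coordinates $(x,y)$ centered at $p$ with $h=y$. After a shear $x\mapsto x+ay$, the first components of $X_0(p)$ and $Y_0(p)$ are nonzero. So, in a small rectangle $R$, the orbits of all nearby fields are graphs over the $x$-axis with bounded slope. We identify $J=[-\e,\e]$ with $J\times\{0\}$, and take $\e$ so small that the orbits through $J$ stay in $R$ over all of $J$. Throughout, $R$ is chosen first, then $\e$, and then the neighborhood of $Z_0$.

We discuss $X=(X_1,X_2)$; the same applies to $Y$. Let $\tau$ be a transversal, with a coordinate, at another point of the $X_0$-orbit of $p$. For $X$ near $X_0$ and $q\in R$, let $H(q)$ be the coordinate of the point where the $X$-orbit of $q$ meets $\tau$, disregarding $\s$. We call $H(q)$ the \textbf{level} of $q$. It is $C^r$ in $(X,q)$, and it satisfies $XH=0$ and $dH\ne0$. Since $X_1\neq0$, it follows that $H_y\ne0$. The \textbf{transition map} is
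\[
T(x)=H(x,0),\qquad x\in J.
\]
The mean value theorem and the equation $XH=0$ give, respectively,
\begin{align}
H(x,y)-T(x)&=y\,H_y(x,\theta y)\quad\text{for some }\theta\in(0,1),\label{mvt}\\
T'(x)&=-(H_yX_2/X_1)(x,0).\label{der}
\end{align}

\subsection{Mirror Maps}

In this subsection, choose the sign of $H$ so that it increases toward the side governed by its field. Call such a level \emph{normalized}. By \eqref{mvt}, over the abscissa $t$ the orbit of level $\ell$ lies on that side if $\ell>T(t)$, on $\s$ if $\ell=T(t)$, and on the other side if $\ell<T(t)$.

Write $t\succ x$ if $t\in J$ comes after $x$ in the direction of the field. The points of $J$ after which, or before which, the orbit lies strictly on its own side form the sets
\[
\sigma^u=\{x:\ T(t)<T(x)\text{ for all }t\succ x\},\qquad
\sigma^s=\{x:\ T(t)<T(x)\text{ for all }t\prec x\}.
\]
The \textbf{mirror map} $\rho$ sends a contact with $J$ to the next one along an arc on the field's own side. Thus $\rho(x)=x'$ exactly when
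\[
x'\succ x,\qquad T(x')=T(x),\qquad T<T(x)\text{ strictly between $x$ and $x'$}.
\]

\subsection{Displacement Functions}\label{disp}

Choose a transversal $\tau_i$ to each edge $L_i$. At $p_i$, let $T_i^u$ be the transition map of the outgoing field to $\tau_i$, and let $T^s_i$ be that of the incoming field back to $\tau_{i-1}$. If the edge crosses $\s$ on the way, the level is defined by following $Z$ once the orbit has left $R$. These crossings are transversal, so the level keeps all the properties above.

For $Z_0$, a tangency at $p_i$ is isolated (Theorem \ref{T1}), and beyond $p_i$ the outgoing field points from $\s$ into its own side. For nearby $Z$ this remains true in $R$ from the end of $J$ onward. Hence an orbit that is on its own side or on $\s$ at the end of $J$ continues as a regular orbit up to $\tau_i$. The same holds backward for the incoming field.

A \textbf{passage} at $p_i$ is a non-sliding arc from $\tau_{i-1}$ to $\tau_i$ that follows the two edges and, near $p_i$, meets $\s$ only in $J$. There are two kinds.
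\begin{itemize}
\item[(a)] The passage misses $J$. Then the incoming and outgoing fields coincide. The passage is parametrized by its normalized level $\xi>\max_JT$, taken below a fixed bound. Its entry and exit points are diffeomorphic functions of $\xi$.
\item[(b)] The passage first meets $J$ at $\xi$. Its last contact is then $w(\xi)$, where $w$ is a finite, possibly empty, word in the mirror maps of $X$ and $Y$. It exists exactly when $\xi\in\sigma^s\cap w^{-1}(\sigma^u)$, with $\sigma^s$ taken for the incoming field and $\sigma^u$ for the outgoing one. It enters at $T^s_i(\xi)$ and exits at $T_i^u(w(\xi))$.
\end{itemize}
Let $\sigma_i(Z)$ be the disjoint union of these parameter sets, and let $\mathrm{in}_i$ and $\mathrm{out}_i$ be the entry and exit points. The \textbf{crossing system} is
\begin{equation}\label{cross}
\Delta_i(\xi_i,\xi_{i+1}):=\mathrm{out}_i(\xi_i)-\mathrm{in}_{i+1}(\xi_{i+1})=0,\qquad \xi_i\in\sigma_i(Z),\quad i=1,\dots,k.
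\end{equation}

\begin{remark}
The cases (O), (E-I), and (E-II) of \cite{AGN} are, respectively, the empty word, kind (a), and kind (a) together with a one-letter word. Passages with additional tangential contacts receive their own words here. Allowing all words removes the need to distinguish these cases.
\end{remark}

\section{Characterization of Transition Maps}\label{S3}

\begin{theorem}\label{T1}
Let $1\le n<r$ and suppose that $X^jh(0)=0$ for $1\le j<n$. Then
\[
T(x)=T(0)+\kappa x^n+O(x^{n+1}),\qquad \kappa=-\frac{H_y(0)\,X^nh(0)}{n!\,X_1(0)^n}.
\]
In particular, the multiplicity of the contact is the order of vanishing of $T-T(0)$.
\end{theorem}

\begin{proof}
The orbit of the origin has level $T(0)$ and satisfies
\[
x(t)=X_1(0)t+O(t^2),\qquad y(t)=X^nh(0)\,t^n/n!+O(t^{n+1}).
\]
By \eqref{mvt}, $T(0)-T(x(t))=y(t)\,(H_y(0)+O(t))$. Substitute $t=x/X_1(0)+O(x^2)$.
\end{proof}

The theorem applies at any point of $J$ by translation. If $\tau$ is a vertical segment of the chart with coordinate $y$, then $H_y>0$, because the graphs do not cross. This gives the sign rule $\sgn\kappa=-(\sgn X_1(0))^n\sgn X^nh(0)$ of \cite{AGN}.

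For the outgoing field of $Z_0$, it follows that $\sigma^u$ is $J$ if $n$ is odd and one half of $J$ if $n$ is even. At an invisible even contact, write $T-T(0)=\kappa u^n$ with $u=x+O(x^2)$. Then $u\circ\rho=-u$, so $\rho(x)=-x+O(x^2)$.

\begin{theorem}\label{T2}
Let $X_0$ have a contact of multiplicity $n\geq2$ at the origin. There are $C^1$ functions $c$, $\kappa\neq0$, and $\lambda=(\lambda_0,\dots,\lambda_{n-2})$ of $X$ near $X_0$, with $c(X_0)=0$ and $\lambda(X_0)=(T_{X_0}(0),0,\dots,0)$, such that
\[
T_X(c+x)=\sum_{j=0}^{n-2}\lambda_jx^j+\kappa x^n+O(x^{n+1})
\]
uniformly in $X$. Moreover, for every small $\mu\in\R^{n-1}$ there is a field $X_\mu$ with $c(X_\mu)=0$ and $\lambda(X_\mu)=\lambda(X_0)+\mu$. It equals $X_0$ outside a prescribed neighborhood of the origin, and $X_\mu\to X_0$ as $\mu\to0$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, $T_{X_0}^{(n-1)}$ has a simple zero at $0$. Let $c(X)$ be its continuation. The formula is Taylor's formula at $c(X)$.

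Let $H$ be the level for $X_0$. Since $H_y\ne0$, the equation
\[
H(x,q(x))=T_{X_0}(x)+\sum_{j=0}^{n-2}\mu_jx^j
\]
has a solution $q$ near $x=0$ that is $C^r$ in $(x,\mu)$ and vanishes for $\mu=0$. Let $Q$ be its Taylor polynomial of degree $n$ in $x$ at $0$. Take a bump function $\psi$ with small support and equal to $1$ near the origin. The diffeomorphism
\[
\Phi(x,y)=(x,\,y+\psi(x,y)Q(x))
\]
tends to the identity in $C^\infty$ as $\mu\to0$. Put $X_\mu=\Phi^*X_0$. As $\Phi$ carries orbits to orbits and is the identity off the support of $\psi$, the level for $X_\mu$ is $H\circ\Phi$. Thus $T_{X_\mu}(x)=H(x,Q(x))$ near $0$, and this function has the same $n$-jet at $0$ as $T_{X_0}+\sum\mu_jx^j$.
\end{proof}

The reparametrization in the normal form of \cite{AGN} can therefore be taken to be a translation near $0$.

\begin{proof}[Proof of Theorem \ref{A}]
Section \ref{disp} expresses the crossing system through the transition maps, and Theorems \ref{T1} and \ref{T2} give their normal forms.

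We check that the domain attached to each word is a finite union of intervals and points. Since $T^{(n)}\ne0$ on $J$, Rolle's theorem shows that $T$ has at most $n-1$ critical points and takes each value at most $n$ times. Cut $J$ at the finitely many points where $T$ takes a critical value or one of its values at the ends of $J$. On each remaining interval, the solutions $t$ of $T(t)=T(x)$ are simple and interior, so they form finitely many disjoint monotone $C^r$ branches. Hence that interval lies inside or outside each of $\sigma^s$, $\sigma^u$, and the domain of $\rho$, and $\rho$ is one of the branches. The claim follows by induction on the length of the word.

A solution of \eqref{cross} is a cyclic chain of passages, hence a closed non-sliding trajectory. For the converse, take $\A$ so thin that each $\tau_i$ cuts across it and that $\A$ meets $\s$ near $p_i$ only in $J$. Each $\tau_i$ is transversal to all $Z$ near $Z_0$. A closed non-sliding trajectory homotopic to $\Gamma_0$ in $\A$ has intersection number one with $\tau_i$. All its intersections have the same sign, so it meets $\tau_i$ exactly once. Away from the vertices it follows the edges, by continuous dependence. Its arcs between consecutive sections are therefore passages, and their parameters solve \eqref{cross}.
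\end{proof}

\section{Regular-Tangential $\s$-Polycycles}\label{S4}

\subsection{Description of the return map}

Let $\Gamma_0$ satisfy (P). At each vertex, call the tangent outgoing field $X$ and the transversal incoming field $Y$. Reflect the chart so that $X$ governs $y>0$ and $X_1>0$. Then $Y_2>0$. Let $o_i=\pm1$ be the orientation of the chart at $p_i$, and let $J_i$ be the copy of $J$ in it.

Take for $\tau_i$ the curve $\s$ near $p_{i+1}$, with coordinate $x$. Denote the resulting level at $p_i$ by $H_i$ and the transition map by $f_i$. For $Z_0$ we have $f_i(0)=f_i'(0)=0$. So, for small $\e$ and all $Z$ near $Z_0$,
\begin{equation}\label{small}
|f_i'|\le\tfrac12\ \text{ on }J_i,\qquad f_i(J_i)\subset\operatorname{int}J_{i+1}.
\end{equation}

\begin{lemma}\label{sign}
The sign of $\partial_yH_i$ is $-o_io_{i+1}$.
\end{lemma}

\begin{proof}
Carry a vector $e$ along $L_i$ by the maps induced between transversals. The sign of $\det(e,Z_0)$ does not change. Indeed, flows preserve orientation, and at a crossing point $\det(e,X_0)$ and $\det(e,Y_0)$ have the same sign for $e$ tangent to $\s$. The vector $\partial_y$ at $p_i$ is carried to $(\partial_yH_i)\,\partial_x$ at $p_{i+1}$. Finally, $\det(\partial_y,X)$ has sign $-o_i$ at $p_i$, and $\det(\partial_x,Y)$ has sign $o_{i+1}$ at $p_{i+1}$.
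\end{proof}

\begin{lemma}\label{run}
Suppose $\partial_yH_i<0$. The forward trajectory of $x\in J_i$ is unique. Over $[x,\e]$ it is the graph in $y\ge0$ whose level at the abscissa $s$ is $\min_{[x,s]}f_i$. It then follows $L_i$ and arrives at $J_{i+1}$ at
\[
P_i(x)=\min_{x\le t\le\e}f_i(t).
\]
If $\partial_yH_i>0$, the same holds with $\max$ in place of $\min$.
\end{lemma}

\begin{proof}
The trajectory cannot enter $y<0$, since $Y_2>0$. At almost every time spent on $\s$ we have $\dot y=0$, and then
\[
\dot x=\frac{Y_2X_1-X_2Y_1}{Y_2-X_2}.
\]
This is close to $X_1>0$, because $X_2$ is small. Off $\s$ the trajectory follows arcs of $X$ issuing from $J_i$. So it is a graph in $R$ and reaches the abscissa $\e$. Let $\ell(s)$ be its level.

For $Z_0$ we have $\partial_xH_i=0$ at $p_i$, so $YH_i=Y_2\,\partial_yH_i<0$ there. This inequality persists in $R$ for nearby $Z$. Since $XH_i=0$, the function $\ell$ is nonincreasing, and it is constant on arcs off $\s$. By \eqref{mvt}, $\ell\le f_i$, with equality on $\s$. Therefore
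\[
\ell(s)\le\ell(t)\le f_i(t)\qquad\text{for }x\le t\le s,
\]
and both inequalities are equalities when $t$ is the last contact with $\s$ in $[x,s]$. This proves the formula, which determines the trajectory. For the other sign, apply the argument to $-H_i$.
\end{proof}

Thus $P=P_k\circ\dots\circ P_1$ is the return map on all of $J_1$, with sliding included.

\begin{prop}\label{main}
Let $\Gamma_0$ satisfy \textup{(P)}. There is an annulus $\A_0$ around $\Gamma_0$ such that, for each annulus $\A\subset\A_0$ around $\Gamma_0$ and all $Z$ sufficiently near $Z_0$, the following hold.
\begin{enumerate}
\item $Z$ has exactly one closed trajectory $\Gamma_Z$ in $\A$, and it attracts every trajectory starting in $\A_0$.
\item If $\Gamma_Z$ is a crossing cycle, it is hyperbolic.
\item The point $x_1$ at which $\Gamma_Z$ arrives at $J_1$ satisfies
\begin{equation}\label{test}
\sgn(x_1-x)=\sgn(P(x)-x)\qquad\text{for all }x\in J_1.
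\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $x<x'$, Lemma \ref{run} and \eqref{small} give
\[
|P_i(x)-P_i(x')|\le\max_{x\le t\le x'}|f_i(t)-f_i(x')|\le\tfrac12(x'-x).
\]
So $P$ is a contraction of $J_1$. Let $x_1$ be its fixed point and $\Gamma_Z$ the trajectory of $x_1$. The function $P(x)-x$ is strictly decreasing, which gives \eqref{test}. By Lemma \ref{run}, the arc between two arrivals depends continuously on its initial point and on $Z$. Since $|x_1|\le2|P(0)|\to0$ as $Z\to Z_0$, we have $\Gamma_Z\subset\A$ for $Z$ near $Z_0$.

A point close to $p_i$ with $y\le0$ is carried to $J_i$ by $Y$. One with $y>0$ follows $X$ until it hits $J_i$ or goes on to $J_{i+1}$. A point close to the remaining compact part of $\Gamma_0$ reaches some $J_i$ by continuous dependence. All this is uniform for $Z$ near $Z_0$, and so it holds on a fixed annulus $\A_0$. Every trajectory starting in $\A_0$ therefore reaches $J_1$ and converges to $\Gamma_Z$. If it is closed, it equals $\Gamma_Z$.

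If $\Gamma_Z$ is a crossing cycle, then $P=f_k\circ\dots\circ f_1$ near $x_1$, and $|P'(x_1)|\le2^{-k}$.
\end{proof}

It remains to locate the fixed point.

\subsection{$\s$-Polycycles having a unique regular-cusp singularity}

At a regular-cusp, the tangent orbit and the transversal orbit each have just one half on their own side. These halves are the two branches of $\Gamma_0$. So (P) holds either for $Z_0$ or for $-Z_0$. In the second case, everything below applies with time reversed, and $\Gamma_Z$ is repelling.

\begin{theorem}\label{T3}
Let $Z_0\in\Omega_{RC}$ satisfy \textup{(P)}, and let $\A$ be as in Proposition \ref{main}. There is a $C^1$ map $(\beta,\lambda_1)$ from a neighborhood of $Z_0$ onto a neighborhood of $0\in\R^2$, vanishing at $Z_0$, and there are $C^1$ functions $\overline V<\overline I<\overline A$ on $\{\lambda_1>0\}$, such that $\Gamma_Z$ is as follows.
\begin{center}
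\small
\begin{tabular}{ll}
\hline
$\lambda_1<0$, or $\lambda_1=0\ne\beta$ & hyperbolic crossing limit cycle\\
$\lambda_1=\beta=0$ & $\s$-polycycle through a regular-cusp\\
$\lambda_1>0$, $\beta<\overline V$ & hyperbolic crossing limit cycle\\
$\lambda_1>0$, $\beta=\overline V$ & $\s$-polycycle arriving transversally at the visible fold\\
$\lambda_1>0$, $\overline V<\beta<\overline I$ & sliding cycle through the visible fold, landing along $Y$\\
$\lambda_1>0$, $\beta=\overline I$ & sliding cycle through the visible and the invisible fold\\
$\lambda_1>0$, $\overline I<\beta<\overline A$ & sliding cycle through the visible fold, landing along $X$\\
$\lambda_1>0$, $\beta=\overline A$ & $\s$-polycycle grazing the visible fold\\
$\lambda_1>0$, $\beta>\overline A$ & hyperbolic crossing limit cycle\\
\hline
\end{tabular}
\end{center}
With $\kappa<0$ as in \eqref{cubic} and $s=\sqrt{-\lambda_1/(3\kappa)}$,
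\[
\overline V=-s+O(\lambda_1),\qquad \overline I=s+O(\lambda_1),\qquad\overline A=2s+O(\lambda_1).
\]
\end{theorem}

\begin{proof}
Here $k=1$, so $H_y<0$ by Lemma \ref{sign}. Write $f=f_1$. By \eqref{der}, crossing points have $f'>0$ and sliding points have $f'<0$. Apply Theorem \ref{T2} to $-f$, put $\beta=\lambda_0+c$, and move the origin of $J$ to $c$. Then
\begin{equation}\label{cubic}
f(x)=-\beta-\lambda_1x-\kappa x^3+O(x^4).
\end{equation}
Since the edge enters $y>0$, we have $X_0^3h(p_1)>0$, and Theorem \ref{T1} gives $\kappa<0$. We may thus assume $f'''>0$ on $J$. By Theorem \ref{T2}, the image of any neighborhood of $Z_0$ under $(\beta,\lambda_1)$ contains an open square around $0$. We restrict to the preimage of that square.

The function $f'$ is strictly convex, with minimum $f'(0)=-\lambda_1$. If $\lambda_1\le0$, then $f$ is strictly increasing and $P=f$. So $\Gamma_Z$ is a crossing cycle unless $\lambda_1=0$ and $x_1=0$, that is, unless $\lambda_1=\beta=0$. In that case it passes through a cusp, by Theorem \ref{T1}.

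Let $\lambda_1>0$. For $Z$ near $Z_0$, the function $f'$ has two simple zeros $x_I<0<x_V$, both near $0$. By Theorem \ref{T1} they are an invisible and a visible fold, and $(x_I,x_V)$ is the sliding segment. There is a unique $x_A<x_I$ with $f(x_A)=f(x_V)$. Lemma \ref{run} gives
\[
P=f(x_V)\ \text{ on }[x_A,x_V],\qquad P=f\ \text{ elsewhere}.
\]
It also describes the trajectory of each $x\in J$.
\begin{itemize}
\item For $x>x_V$ or $x<x_A$, it crosses $\s$ and does not meet $J$ again before leaving.
\item For $x=x_V$, it leaves tangentially.
\item For $x_I\le x<x_V$, it slides to $x_V$.
\item For $x_A<x<x_I$, it crosses $\s$, lands in $(x_I,x_V)$ along $X$, and slides to $x_V$.
\item For $x=x_A$, it crosses $\s$ and grazes it at $x_V$.
\end{itemize}
For $W\in\{V,I,A\}$, define $\overline W=f(x_V)-f(0)-x_W$. Then $P(x_W)-x_W=\overline W-\beta$, so \eqref{test} becomes
\[
\sgn(x_1-x_W)=\sgn(\overline W-\beta).
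\]
This proves the table. In each polycycle case, $P$ is strictly increasing on one side of $x_1$, as Definition \ref{poly} requires.

Finally, $f'(x)=-\lambda_1-3\kappa x^2(1+O(x))$. Hence $x_V=s+O(s^2)$, $x_I=-s+O(s^2)$, and $f(x_V)-f(0)=O(s^3)$. Taylor's formula at $x_V$, together with $f''(0)=0$, gives
\[
x_A-x_V=-\frac{3f''(x_V)}{f'''(\eta)}=-3x_V\,\frac{f'''(\eta')}{f'''(\eta)}
\]
for some $\eta,\eta'\in[x_A,x_V]$. So $x_A=O(s)$, the last quotient is $1+O(s)$, and $x_A=-2s+O(s^2)$.
\end{proof}

\begin{remark}
This proves Theorem \ref{B}. Our choice of section makes the constant $\widetilde d$ of \cite{AGN} equal to $-1$. The table agrees with the figure and the asymptotic formulas given there. In the arXiv version of the corresponding theorem, the inequalities in items (4) and (8) are printed in reverse.
\end{remark}

\subsection{$\s$-Polycycles having two regular-fold singularities}

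The two folds persist under perturbation, and we continue to call them $p_1$ and $p_2$.

\begin{theorem}\label{T4}
Let $Z_0\in\Omega_{DRF}$, and let $\A$ be as in Proposition \ref{main}. There is a $C^1$ map $(\beta_1,\beta_2)$ from a neighborhood of $Z_0$ onto a neighborhood of $0\in\R^2$, vanishing at $Z_0$, and there are $C^1$ functions
\[
\gamma_1=a_1\beta_2^2+O(\beta_2^3),\qquad \gamma_2=-a_2\beta_1^2+O(\beta_1^3),\qquad a_1,a_2>0,
\]
such that $\Gamma_Z$ is as follows. The middle column gives the signs of its arrival points $x_1,x_2$, measured from the folds.
\begin{center}
\small
\begin{tabular}{lcl}
\hline
$\beta_2>0$, $\beta_1>\gamma_1$ & $(+,-)$ & sliding cycle through $p_2$, one sliding segment\\
$\beta_2>0$, $\beta_1=\gamma_1$ & $(+,0)$ & $\s$-polycycle through $p_2$\\
$\beta_2>0$, $\beta_1<\gamma_1$ & $(+,+)$ & hyperbolic crossing limit cycle\\
$\beta_1<0$, $\gamma_2<\beta_2\le0$ & $(+,+)$ & hyperbolic crossing limit cycle\\
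$\beta_1<0$, $\beta_2=\gamma_2$ & $(0,+)$ & $\s$-polycycle through $p_1$\\
$\beta_1<0$, $\beta_2<\gamma_2$ & $(-,+)$ & sliding cycle through $p_1$, one sliding segment\\
$\beta_1=0$, $\beta_2<0$ & $(-,0)$ & sliding cycle through $p_1,p_2$, one sliding segment\\
$\beta_1>0$, $\beta_2<0$ & $(-,-)$ & sliding cycle through $p_1,p_2$, two sliding segments\\
$\beta_1>0$, $\beta_2=0$ & $(0,-)$ & sliding cycle through $p_1,p_2$, one sliding segment\\
$\beta_1=\beta_2=0$ & $(0,0)$ & $\s$-polycycle through $p_1,p_2$\\
\hline
\end{tabular}
\end{center}
The orbit leaving $p_i$ along $L_i$ arrives at $p_{i+1}$ if and only if $\beta_i=0$. In particular, a heteroclinic connection coexists with the crossing limit cycle on the half-axes $\beta_1=0<\beta_2$ and $\beta_2=0>\beta_1$.
\end{theorem}

\begin{proof}
Both folds are visible, since the edges leave them. Move the origin of each $J_i$ to the fold of $Z$. By Theorems \ref{T1} and \ref{T2},
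\[
f_i(x)=b_i+a_ix^2+O(x^3),\qquad \sgn a_i=-\sgn\partial_yH_i,
\]
where $b_i=0$ for $Z_0$. We may assume that $f_i''\neq0$ on $J_i$. Lemma \ref{run} then gives, for either sign,
\[
P_i(x)=f_i(\max\{x,0\}).
\]
By Lemma \ref{sign}, $a_1$ and $a_2$ both have the sign $o_1o_2$. If it were negative, then for $Z_0$ each $P_i$ would be nonpositive and would vanish on $x\le0$. Every nearby trajectory would merge with $\Gamma_0$ within one turn, and the return map would be constant, contrary to Definition \ref{poly}. So $a_1,a_2>0$.

Define
\[
\beta_1=-b_1,\qquad\beta_2=b_2,\qquad\gamma_1=f_1(b_2)-f_1(0),\qquad\gamma_2=f_2(0)-f_2(b_1).
\]
The signs are chosen to match \cite{AGN}. The expansions of $\gamma_1,\gamma_2$ and the statement on connections are immediate. A perturbation of the outgoing field near $p_i$ does not affect the other transition map. So Theorem \ref{T2}, applied at both vertices, gives surjectivity as before.

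Apply \eqref{test} at $x=0$, starting from each vertex in turn. It shows that $x_1$ has the sign of $f_2(\max\{b_1,0\})$ and that $x_2$ has the sign of $f_1(\max\{b_2,0\})$. That is,
\[
\sgn x_1=\begin{cases}\sgn(\beta_2-\gamma_2),&\beta_1\le0,\\ \sgn\beta_2,&\beta_1\ge0,\end{cases}
\qquad
\sgn x_2=\begin{cases}\sgn(\gamma_1-\beta_1),&\beta_2\ge0,\\ -\sgn\beta_1,&\beta_2\le0.\end{cases}
\]
Since $\gamma_2\le0\le\gamma_1$, these formulas give the middle column. By Lemma \ref{run}, $\Gamma_Z$ crosses $J_i$ if $x_i>0$, arrives at the fold if $x_i=0$, and slides to the fold if $x_i<0$. This gives the last column. In the polycycle cases, $P$ is strictly increasing to the right of $x_1$.
\end{proof}

This proves Theorem \ref{C}. The two half-axes divide the crossing region into five parts, so the table contains the thirteen cases of \cite{AGN}. As the charts were adapted to each vertex separately, all configurations of the two folds are covered at once.

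\begin{remark}
The bifurcation sets in both diagrams have codimension one. Apart from $\lambda_1=0$, each has an equation $f_i(\xi)=\eta$, where $\xi$ and $\eta$ are folds, the point $x_A$, or an arrival point along the other edge. Add $\mu\psi\,\partial_y$ to the outgoing field, where $\psi\ge0$ is a bump function supported off $\s$ around a point of $L_i\cap R$ beyond $J_i$. This fixes $\xi$ and $\eta$, and moves $f_i(\xi)$ at the rate $\int\psi\,\partial_yH_i\,dt\ne0$, the integral being taken along the orbit. On $\lambda_1=0$, adding $\mu\,\partial_y$ near the cusp moves $\lambda_1$ at the rate $H_y/X_1\neq0$, by \eqref{der}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGN} K.~S. Andrade, O.~M.~L. Gomide, and D.~D. Novaes. Bifurcation diagrams of global connections in Filippov systems. \emph{Nonlinear Anal. Hybrid Syst.}, 50, 2023. arXiv:1905.11950.

\bibitem{CLL} X.~Chen, J.~Li, and T.~Li. Crossing-sliding bifurcations in planar $\mathbb{Z}_2$-symmetric Filippov systems. arXiv:2512.15336.

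\bibitem{DRR} F.~Dumortier, R.~Roussarie, and C.~Rousseau. Elementary graphics of cyclicity 1 and 2. \emph{Nonlinearity}, 7:1001--1043, 1994.

\bibitem{FC} Z.~Fang and X.~Chen. Classifications and bifurcations of tangent points and their loops of planar piecewise-smooth systems. arXiv:2404.19450.

\bibitem{F} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{FPT} E.~Freire, E.~Ponce, and F.~Torres. On the critical crossing cycle bifurcation in planar Filippov systems. \emph{J. Differential Equations}, 259:7086--7107, 2015.

\bibitem{GTS} M.~Guardia, T.~M. Seara, and M.~A. Teixeira. Generic bifurcations of low codimension of planar Filippov systems. \emph{J. Differential Equations}, 250:1967--2023, 2011.

\bibitem{KRG} Y.~A. Kuznetsov, S.~Rinaldi, and A.~Gragnani. One-parameter bifurcations in planar Filippov systems. \emph{Internat. J. Bifur. Chaos}, 13:2157--2188, 2003.

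\bibitem{NTZ} D.~D. Novaes, M.~A. Teixeira, and I.~O. Zeli. The generic unfolding of a codimension-two connection to a two-fold singularity of planar Filippov systems. \emph{Nonlinearity}, 31:2083, 2018.

\bibitem{S} P.~Santana. Stability and cyclicity of polycycles in non-smooth planar vector fields. arXiv:2112.11674.

\bibitem{Sk} A.~V. Skorokhod. Stochastic equations for diffusion processes in a bounded region. \emph{Theory Probab. Appl.}, 6:264--274, 1961.

\bibitem{T} M.~A. Teixeira. Stability conditions for discontinuous vector fields. \emph{J. Differential Equations}, 88:15--29, 1990.

\bibitem{WHW} F.~Wu, L.~Huang, and J.~Wang. Bifurcation of the critical crossing cycle in a planar piecewise smooth system with two zones. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 27:5047--5083, 2022.

\end{thebibliography}

\end{document}
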